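\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\red}{\rightsquigarrow}

\title[The Feynman form and the Hodge filtration]{The Feynman form and the Hodge filtration\\ of graph motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

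\begin{document}

\begin{abstract}
We determine the step $F^{N-3}$ of the Hodge filtration on the cohomology of the hypersurface complement of any connected graph with $N$ edges and at least four vertices. For a log-divergent graph it is either zero or the line spanned by the Feynman form, and for a primitive graph the same holds in the full graph motive. This frees the framing theorem of Brown and Doryn from the hypothesis of denominator reducibility, and gives its expected extension to relative cohomology. We then show that the Hodge filtration cannot be replaced by the weight filtration: there are primitive graphs without weight drop whose Feynman form lies arbitrarily far below the maximal weight of the motive. With a weight drop, the Feynman form can be exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with $N=N_G$ edges and $h=h_G\geq 1$ loops. The polynomial
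$$\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e\ ,$$
in which $T$ ranges over spanning trees, cuts out a hypersurface $X_G\subset\PP^{N-1}$ of degree $h$. We write $U_G$ for its complement. Call $G$ \emph{log-divergent} if $N=2h$, and \emph{primitive} if in addition $N_\gamma>2h_\gamma$ for every non-empty proper set of edges $\gamma$. A log-divergent graph has a Feynman form
$$\omega_G=\frac{\Omega}{\Psi_G^2}\ ,\qquad \Omega=\sum_{i=1}^N(-1)^i\alpha_i\,d\alpha_1\wedge\cdots\widehat{d\alpha_i}\cdots\wedge d\alpha_N\ .$$
If $G$ is primitive, the integral of $\omega_G$ over the positive simplex $\sigma$ converges. Bloch, Esnault and Kreimer \cite{BEK} realised it as a period of a mixed Hodge structure $H_G$, the graph motive, which comes with a restriction map $H_G\to H^{N-1}(U_G)$. They asked for which primitive graphs the following hold \cite[\S7]{BEK}:
\begin{itemize}
\item[(A)] the piece $\gr^W_{max}H_G$ of maximal weight is a sum of Tate structures;
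\item[(B)] the image of $[\omega_G]$ in it spans a Tate substructure of rank one.
\end{itemize}
The related problem of locating $[\omega_G]$ in the Hodge filtration was posed in \cite[\S9]{BK}; see also \cite[Definition 148]{Br1}.

Wheels were treated in \cite{BEK} and zig-zags in \cite{Do}. The most general result on these questions that we know of is due to Brown and Doryn. It uses denominator reduction, an algorithm which eliminates the edge variables one at a time and produces polynomials $D_3,D_4,\ldots$ for as long as these factorise.

\begin{theorem}[\cite{BD}]\label{thmBD}
Let $G$ be log-divergent with $N\geq6$. The weights of $H^{N-1}(U_G)$ are at most $2N-6$. If the denominator reduction runs through all the edges without degenerating, then $\gr^W_{2N-6}H^{N-1}(U_G)\cong\QQ(3-N)$, and $[\omega_G]$ spans it.
\end{theorem}

More generally, they compare $\gr^W_{2N-6}$ with the cohomology of the complement of $D_k=0$, and they find a class of type $(13,11)$ for a modular graph with eight loops. They leave the graph motive itself open. Much subsequent work, for instance \cite{Sch,PY}, concerns the point-counting analogue of the framing, the $c_2$ invariant.

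\subsection{The framing of an arbitrary graph}
Our first theorem assumes neither reducibility nor, in part (ii), any relation between $N$ and $h$.

\begin{theorem}\label{thmabs}
Let $G$ be connected with at least four vertices. Then $F^{N-2}H^j(U_G)=0$ for all $j$, and $F^{N-3}H^j(U_G)=0$ for $j\neq N-1$.
\begin{itemize}
\item[(i)] If $G$ is log-divergent, then $F^{N-3}H^{N-1}(U_G)$ is either zero or the line spanned by $[\omega_G]$.
\end{itemize}
In the first case put $d(G)=\infty$. In the second, define $d(G)\geq0$ by letting $(N-3,N-3-d(G))$ be the Hodge type of this line.
\begin{itemize}
\item[(ii)] For any $G$ and $d\geq 0$, the Hodge number $h^{N-3,N-3-d}$ of $H^{N-1}(U_G)$ equals the number $r_d$ of connected, spanning, log-divergent subgraphs $\gamma\subset G$ with $d(\gamma)=d$. In particular,
$$\gr^W_{2N-6}H^{N-1}(U_G)\cong\QQ(3-N)^{\oplus r_0}\ .$$
\end{itemize}
\end{theorem}

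In this paper, $G$ \emph{has weight drop} means that $d(G)=\infty$. The graphs in the last sentence of Theorem \ref{thmBD} have $d=0$, and the modular graph has $d=2$. Our main result is that the same line frames the graph motive.

\begin{theorem}\label{thmmot}
Let $G$ be primitive with $N\geq6$. Then $F^{N-2}H_G=0$, and restriction is an isomorphism
$$F^{N-3}H_G\overset{\sim}{\longrightarrow}F^{N-3}H^{N-1}(U_G)\ .$$
If $G$ has no weight drop, then $F^{N-3}H_G$ is spanned by the relative class $[\omega_G]$, and this class has weight exactly $2N-6-d(G)$.
\end{theorem}

\begin{corollary}\label{corBEK}
Let $G$ be primitive with $N\geq 6$ and without weight drop.
\begin{itemize}
\item[(i)] Property \textup{(B)} holds if and only if $d(G)=0$. In that case $\gr^W_{max}H_G\cong\QQ(3-N)$, so \textup{(A)} holds too.
\item[(ii)] If $d(G)$ is $1$ or $2$, then $[\omega_G]$ has maximal weight and \textup{(A)} fails.
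\item[(iii)] If $H_G$ is mixed Tate, then $[\omega_G]$ is homogeneous of degree $2h-3$ for the grading of its de Rham realisation by the spaces $F^p\cap W_{2p}$.
\end{itemize}
\end{corollary}

By (iii), when $H_G$ is mixed Tate, terms of different weights can occur in the motivic Feynman period only if there is a weight drop.

In \S\ref{secres} we show that $d(G)$ is finite exactly when $D_3$ defines a log canonical divisor, and that one point count can certify this: it suffices that, for a single prime $p$, the number of zeros of $\Psi_G$ in $\FF_p^N$ is not divisible by $p^3$. So $[\omega_G]$ spans $F^{N-3}H_G$ for every primitive graph whose $c_2$ invariant is non-zero at some prime.

Theorems \ref{thmabs} and \ref{thmmot} are proved without eliminating variables. We use the fact that $\Psi_G$ is a symmetric determinant, together with the Hodge ideals of Musta\c t\u a and Popa \cite{MP1,MP2}.

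\subsection{Counterexamples}
Corollary \ref{corBEK} leaves room for the hope that $[\omega_G]$ always has maximal weight, whether or not $\gr^W_{max}H_G$ is Tate. This is false.

\begin{theorem}\label{thmex}
For every $m\geq1$ there is a primitive graph $\Gamma_m$ with $N=8m+8$ edges such that
$$d(\Gamma_m)=m-1\qquad\text{and}\qquad h^{N-5,N-5}(H_{\Gamma_m})\neq0\ .$$
Thus $d$ takes every non-negative integer value. For $m\geq6$ the class $[\omega_{\Gamma_m}]$ maps to zero in $\gr^W_{max}H_{\Gamma_m}$, and its weight is at least $m-5$ below the maximum.
\end{theorem}

One might also hope that for a graph with weight drop, the Feynman form frames some lower piece of $H^{N-1}(U_G)$. This is false as well.

\begin{theorem}\label{thmexact}
Let $G$ be $K_{3,3}$ with an extra edge joining two vertices of the same colour. It is a primitive $\phi^4$ graph with five loops, and $\omega_G$ is exact on $U_G$.
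\end{theorem}

We do not determine the maximal weight of $H_G$ when $d(G)\geq3$, and in particular when there is a weight drop. Also, $\Gamma_m$ has a vertex of degree $2m+2$, so it lies outside $\phi^4$ theory for $m\geq2$.

\section{Preliminaries}

Varieties are complex unless stated otherwise, and $n=N-1$. A connected graph has at least four vertices if and only if $N\geq h+3$.

\subsection{Graph polynomials and the graph motive}\label{secgraph}
The polynomial $\Psi_G$ is the determinant of a symmetric $h\times h$ matrix of linear forms \cite[\S2]{BEK}. The Kirchhoff polynomial $\sum_T\prod_{e\in T}x_e$ is the determinant of the reduced Laplacian, which is symmetric of size $N-h$. Both have degree at most one in each variable, so both are reduced. We write $\widehat U_G\subset\AAA^N$ for the locus $\Psi_G\neq0$, which is empty if $G$ is disconnected.

A primitive graph with $N\geq6$ is simple and has a 3-valent vertex. If its edges are numbered $1,2,3$, then
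\begin{equation}\label{star}
\Psi_G=f_0(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)+(f_2+f_3)\alpha_1+(f_1+f_3)\alpha_2+(f_1+f_2)\alpha_3+f_{123}
\end{equation}
for polynomials $f_\bullet$ in the other $N-3$ variables, and $D_3=f_0f_3$. Brown and Schnetz \cite[Lemma 24]{BS} proved that in the Grothendieck ring of varieties over any field, the affine zero loci satisfy
\begin{equation}\label{BS}
[\cV(\Psi_G)]\equiv\LL^2\,[\cV(f_0,f_3)]\pmod{\LL^3}\ .
\end{equation}

We recall the motive of a primitive graph from \cite[\S7]{BEK}. By blowing up coordinate subspaces contained in $X_G$, one obtains a smooth projective toric variety $P\to\PP^n$ with toric boundary $B$. The strict transform $Y$ of $X_G$ contains no torus orbit and does not meet the strict transform of $\sigma$. The form $\omega_G$ is regular on $V=P\setminus Y$, and
$$H_G=H^n(V,B\cap V)\ .$$
Every regular $n$-form on $V$ has a class in $H_G$. The restriction map comes from the inclusion $U_G\subset V$.

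\subsection{Hodge numbers}
The Hodge--Deligne polynomial
$$E(Z)=\sum_{j,p,q}(-1)^j\,h^{p,q}(H^j_c(Z))\,u^pv^q$$
is a homomorphism on the Grothendieck ring, with $E(\LL)=uv$. If $Z$ is smooth and affine of dimension $\ell$, then $F^\ell H^j(Z)=0$ for $j\neq\ell$, and $F^\ell H^\ell(Z)$ is the space of logarithmic $\ell$-forms. Poincar\'e duality then gives
\begin{equation}\label{Eaffine}
E(Z)\equiv(-1)^\ell\sum_d h^{\ell,\ell-d}(H^\ell(Z))\,v^d\pmod u\ .
\end{equation}

\subsection{Hodge ideals}
Let $X$ be a reduced divisor on a smooth variety $Z$ of dimension $n$. Saito's Hodge filtration on $\cO_Z(*X)$ has the form $F_k=I_k(X)\otimes\cO_Z((k+1)X)$ for ideals $I_k(X)$, $k\geq0$. We need five facts about it.

\begin{itemize}
\item[(H1)] Let $\rho:\widetilde Z\to Z$ be a log resolution of $X$ which is an isomorphism over $Z\setminus X$, and put $\widetilde X=\rho^{-1}(X)_{red}$. Let $\cC_k$ be the complex with terms
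$$\cC_k^j=\Omega^j_{\widetilde Z}(\log\widetilde X)\otimes\rho^*F_{k+j-n}\cD_Z$$
and differential $\beta\otimes Q\mapsto d\beta\otimes Q+\sum_i(\rho^*dz_i\wedge\beta)\otimes\partial_iQ$, where the $z_i$ are local coordinates on $Z$. Then $\Omega^n_Z\otimes F_k$ is the image of a map $R^n\rho_*\cC_k\to\Omega^n_Z(*X)$, induced over $Z\setminus X$ by the right action of $\cD_Z$ on $\Omega^n_Z$. This is the birational definition of \cite{MP1}.
\item[(H2)] If $Z$ is projective, then $F^pH^j(Z\setminus X)$ is the $j$-th hypercohomology of the complex $\Omega^p_Z\otimes F_0\to\cdots\to\Omega^n_Z\otimes F_{n-p}$, placed in degrees $p,\ldots,n$. This is a case of Saito's strictness theorem; see \cite{MP1}.
\item[(H3)] If $\varphi:Z'\to Z$ is a morphism of smooth varieties and $\varphi^*X$ is a reduced divisor, then $I_k(\varphi^*X)\subset I_k(X)\cdot\cO_{Z'}$, with equality if $\varphi$ is smooth. Smooth maps are treated in \cite{MP1}, and closed embeddings in \cite[Theorem A and its corollary]{MP2}. The general case follows by factoring $\varphi$ through its graph.
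\item[(H4)] If $Z=\PP^n$, then $\Omega^n(j)\otimes F_k$ has no higher cohomology for $j\geq0$ \cite[Theorem 25.3]{MP1}.
\item[(H5)] For the cone $xz=y^2$ in $\AAA^3$ one has $I_k\subset(x,y,z)^k$ for $k=1,2$. For $k=1$ this is \cite[Proposition 20.2]{MP1}. The case $k=2$ follows by differentiating, because $F_2=F_1\cD\cdot F_1$ in dimension three \cite[Theorem B]{MP1}.
\end{itemize}

\section{The Hodge filtration of a symmetric determinant}

\subsection{Lowering the order of the pole}
Let $M(\alpha)$ be a symmetric $h\times h$ matrix of linear forms in $N=n+1$ variables. Suppose that $h\geq1$, that $N\geq h+3$, and that $\Psi=\det M(\alpha)$ is non-zero and reduced. Let $X\subset\PP^n$ be its zero locus and $U$ the complement. The next lemma uses Bloch's incidence variety \cite[\S4]{BEK}. For the generic non-symmetric determinant, all the Hodge ideals are computed in \cite{PR}.

\begin{lemma}\label{lemkey}
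Let $k\in\{1,2\}$, and let $Q$ be a homogeneous polynomial which lies in $I_k(X)$ at every point of $\PP^n$. If $\deg Q<k(h-1)$, then $\Psi$ divides $Q$.
\end{lemma}

\begin{proof}
We may assume $h\geq2$. Let $\mathcal X$ be the determinant hypersurface in the space of all symmetric $h\times h$ matrices, and let
$$\Lambda=\{(M,\xi)\ :\ M=M^T,\ \xi\in\CC^h\setminus0,\ M\xi=0\}\ .$$
This is a vector bundle over $\CC^h\setminus0$, hence smooth. On $\Lambda$ we have $\adj M=\lambda\,\xi\xi^T$ for a regular function $\lambda$. Where $\xi_i\neq0$, coordinates on $\Lambda$ are given by $\xi$ and the matrix $M'$ obtained by deleting row and column $i$, and $\lambda=\det M'/\xi_i^2$. So the divisor of $\lambda$ is reduced, and $M$ has corank exactly two at its generic points.

Near a matrix of corank two, the determinant is a unit times $xz-y^2$, where $x,y,z$ are the entries of a $2\times2$ Schur complement. These entries define a smooth map to $\AAA^3$, and generate the same ideal as the entries of $\adj M$. By (H3) and (H5), the pull-back to $\Lambda$ of a local section of $I_k(\mathcal X)$ vanishes to order at least $k$ along $\lambda=0$. Hence $I_k(\mathcal X)\cdot\cO_\Lambda\subset(\lambda^k)$.

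Now let $\alpha^0$ be a smooth point of $X$. Then $M(\alpha^0)$ has corank one; let $\xi$ span its kernel. The linear space $L=\{\alpha:M(\alpha)\xi=0\}\subset\PP^n$ contains $\alpha^0$ and has dimension at least $n-h>0$. On $L$, the function $\lambda(M(\alpha),\xi)$ is a form of degree $h-1$ which does not vanish at $\alpha^0$. Apply (H3) to the two maps from $\AAA^N\setminus0$ to $\PP^n$ and to the space of symmetric matrices. It shows that $Q/\lambda^k$ is a regular section of $\cO_L(\deg Q-k(h-1))$, and so it is zero. Thus $Q$ vanishes at every smooth point of $X$.
\end{proof}

Put $\cA_k=H^0(\PP^n,\Omega^n\otimes F_k)$, a space of regular $n$-forms on $U$.

\begin{proposition}\label{propdet}
We have $\cA_1=0$, and every element of $\cA_2$ is of the form $Q\,\Omega/\Psi^2$ with $\deg Q=2h-N$. Taking cohomology classes is an isomorphism
$$\cA_2\overset\sim\longrightarrow F^{n-2}H^n(U)\ .$$
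Moreover $F^{n-2}H^j(U)=0$ for $j\neq n$, and $F^{n-1}H^j(U)=0$ for all $j$.
\end{proposition}

\begin{proof}
A section of $\Omega^n(j)\otimes F_k$ can be written $Q\,\Omega/\Psi^{k+1}$, with $Q$ in $I_k(X)$. If $j+k\leq2$, then
$$\deg Q=(k+1)h-N+j\leq kh-3+j<k(h-1)\ .$$
For $k=0$ this forces $Q=0$. For $k=1,2$, Lemma \ref{lemkey} shows that $\Psi$ divides $Q$. When $k=1$ we get $Q=0$, since $\deg Q<h$. This proves the first sentence, and shows that $\Omega^n(1)\otimes F_1$ and $\Omega^n(2)\otimes F_0$ have no sections.

The exterior powers of the Euler sequence are the locally split sequences
$$0\to\Omega^{n-j+1}\to\Omega^n(j)^{\oplus\binom Nj}\to\Omega^{n-j}\to0\ .$$
Tensor them with $F_k$. By (H4) and induction on $j$, the sheaf $\Omega^{n-j}\otimes F_k$ has no higher cohomology, and its sections all come from copies of $\Omega^n(j)\otimes F_k$. The complexes in (H2) can therefore be replaced by their global sections. For $p=n-2$ only the term $\cA_2$ remains, and for $p=n-1$ nothing remains.
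\end{proof}

\subsection{Proof of Theorem \ref{thmabs}}
Proposition \ref{propdet} gives the vanishing statements and part (i). For (ii), put
$$m_G(v)=\sum_dh^{N-3,N-3-d}(H^{N-1}(U_G))\,v^d\ .$$
Since $E(\widehat U_G)=(uv-1)E(U_G)$, duality and the vanishing statements give
\begin{equation}\label{EU}
E(\widehat U_G)\equiv(-1)^Nu^2v^2\,m_G(v)\pmod{u^3}\ .
\end{equation}
In the same way, for any matrix as in Proposition \ref{propdet} with $N>2h$,
\begin{equation}\label{Ezero}
E(\AAA^N\setminus\cV(\Psi))\equiv0\pmod{u^3}\ .
\end{equation}
This also holds for the empty matrix, when $h=0$, $\Psi=1$ and $N\geq3$.

View $\Psi_G$ as a section of $\cO(1,\ldots,1)$ on $(\PP^1)^N$, and let $\overline U_G$ be the locus where it does not vanish. Stratifying by the set $S$ of edges with $\alpha_e=\infty$, and then applying M\"obius inversion, we get
\begin{equation}\label{Moebius}
E(\overline U_G)=\sum_SE(\widehat U_{G\setminus S})\ ,\qquad E(\widehat U_G)=\sum_S(-1)^{|S|}E(\overline U_{G\setminus S})\ .
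\end{equation}
Only connected graphs $G\setminus S$ contribute. Passing from $G$ to such a graph preserves $N-h$ and increases $N-2h$ by $|S|$. By \eqref{Ezero}, modulo $u^3$ we have $E(\overline U_G)\equiv0$ if $N>2h$, and $E(\overline U_G)\equiv E(\widehat U_G)$ if $N=2h$.

Suppose that $N<2h$, so that $h>N-h\geq3$. Stratify instead by the set $S$ of edges with $\alpha_e=0$, and use the coordinates $x_e=1/\alpha_e$ for $e\notin S$. The stratum is empty unless $S$ is a forest, and then it is the locus where the Kirchhoff polynomial of $G/S$ is non-zero. That polynomial is a symmetric determinant of size $h'=N-h-|S|$ in $N'=N-|S|$ variables. Since $N'\geq h'+3$ and $N'>2h'$, \eqref{Ezero} gives $E(\overline U_G)\equiv0$ again.

Apply these three cases to each connected $G\setminus S$ in the second formula of \eqref{Moebius}. With \eqref{EU} we obtain $m_G=\sum_\gamma m_\gamma$, where $\gamma$ runs over the connected, spanning, log-divergent subgraphs. By (i), $m_\gamma$ is $v^{d(\gamma)}$ if $d(\gamma)$ is finite, and zero otherwise. \qed

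\section{The framing of the graph motive}

In this section $G$ is primitive with $N\geq6$, and the spaces $\cA_k$ refer to $X_G$.

\subsection{Representing relative classes by forms}

\begin{lemma}\label{lemArtin}
$H^j(V,B\cap V)=0$ for $j>n$.
\end{lemma}

\begin{proof}
The monomials of $\Psi_G$ define sections of $\cO_P(Y)$. Their common zero locus is stable under the torus and contained in $Y$, hence empty. Their quotients by $\Psi_G$ therefore define a proper map $\pi$ from $V$ to an affine space. A primitive graph is 2-connected, so the Newton polytope of $\Psi_G$ has dimension $n$, and $\pi$ is quasi-finite on $V\setminus B$. If $\iota$ is the inclusion of $V\setminus B$ in $V$, it follows that $R\pi_*\iota_!\QQ=R(\pi\iota)_!\QQ$ is a single constructible sheaf, supported on an affine variety of dimension $n$. Now apply Artin's vanishing theorem.
\end{proof}

\begin{proposition}\label{proprep}
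Every class in $F^{n-k}H_G$ is the class of a form $\eta\in\cA_k$ which is regular on $V$.
\end{proposition}

\begin{proof}
Choose a log resolution $\widetilde P\to P$ of $Y\cup B$ which is an isomorphism over $V$. Let $\widetilde Y$ be the reduced preimage of $Y$, let $\widetilde B$ be the strict transform of $B$, and put
$$K^j=\Omega^j_{\widetilde P}\big(\log(\widetilde Y+\widetilde B)\big)(-\widetilde B)\ .$$
The complex $K^\bullet$ computes $H^*(V,B\cap V)$. Its truncations $K^{\geq p}$ induce the Hodge filtration, and the associated spectral sequence degenerates at $E_1$ (see \cite[Theorem 3.2]{EV}, \cite{BDu}). By Lemma \ref{lemArtin},
\begin{equation}\label{Kvan}
H^q(\widetilde P,K^j)=0\qquad\text{for }j+q>n\ .
\end{equation}

Let $t_1,\ldots,t_n$ be coordinates on the torus, and let $s_1,\ldots,s_n$ be indeterminates. Consider the following pieces of the de Rham complex twisted by $\prod t_i^{s_i}$:
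$$\cK_k^j=K^j\otimes\CC[s]_{\deg\leq k+j-n}\ ,\qquad\nabla=d+\sum_is_i\,d\log t_i\wedge\ .$$
Setting $s=0$ is a surjective map of complexes $\cK_k\to K^{\geq n-k}$. Its kernel has in degree $j$ a direct sum of copies of $K^j$, so by \eqref{Kvan} the kernel has no hypercohomology in degree $n+1$. The given class therefore lifts to some $x\in\HH^n(\widetilde P,\cK_k)$.

Over $V$, the forms $d\log t_i$ are a basis of $\Omega^1(\log B)$. For $l\geq1$ the quotient $\cK_l/\cK_{l-1}$ is thus a line bundle tensored with an exact graded piece of the Koszul complex of $s_1,\ldots,s_n$. So the inclusion of $\cK_0|_V=\Omega^n_V[-n]$ in $\cK_k|_V$ is a quasi-isomorphism, and $x|_V$ is the image of a form $\eta\in H^0(V,\Omega^n_V)$. Setting $s=0$ shows that the given class is $[\eta]$.

It remains to see that $\eta\in\cA_k$. The map $\rho:\widetilde P\to\PP^n$ is a log resolution of $X_G$ and an isomorphism over $U_G$. With the notation of (H1),
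$$K^j\subset\Omega^j(\log\widetilde Y)\subset\Omega^j(\log\widetilde X)\ .$$
The vector fields $\theta_i=t_i\,\partial/\partial t_i$ commute and are regular on $\PP^n$. Hence $\beta\otimes Q(s)\mapsto\beta\otimes Q(\theta)$ defines a map $\cK_k\to\cC_k$. It commutes with the differentials over the torus, and therefore everywhere. Through this map $x$ gives a global section of $R^n\rho_*\cC_k$, and so an element of $\cA_k$. Over $U_G$ this element is the image of $\eta\otimes1$, which is $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmot}]
By Proposition \ref{propdet} we have $\cA_1=0$ and $\cA_2\subset\CC\,\omega_G$, and $\cA_2$ injects into $H^n(U_G)$. Proposition \ref{proprep} then shows that $F^{N-2}H_G=0$, that $F^{N-3}H_G\subset\CC[\omega_G]$, and that restriction is injective on $F^{N-3}H_G$.

Suppose that $F^{N-3}H^n(U_G)\neq0$. It is spanned by the class of $\omega_G$, which is in the image of $H_G$. Morphisms of mixed Hodge structures are strict, so this class comes from $F^{N-3}H_G$. Hence $F^{N-3}H_G=\CC[\omega_G]$. This line is a single summand of Deligne's splitting. The splitting is functorial, so the summand has type $(N-3,N-3-d(G))$.
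\end{proof}

\begin{proof}[Proof of Corollary \ref{corBEK}]
Put $d=d(G)$. Apart from $(N-3,N-3-d)$ and its conjugate, which occur once, all Hodge types $(p,q)$ of $H_G$ have $p,q\leq N-4$. So for $d\leq2$ the maximal weight is $2N-6-d$. This gives (ii) and the case $d=0$ of (i). Conversely, if (B) holds, then $[\omega_G]$ has non-zero image in $F^{N-3}$ of a Tate substructure. Hence $h^{N-3,N-3}\neq0$ and $d=0$. In (iii) we must have $d=0$, so $[\omega_G]\in F^{N-3}\cap W_{2N-6}$.
\end{proof}

\subsection{Minors}
Positivity of the Feynman integral shows that the framing of a minor survives in $H_G$.

\begin{lemma}\label{lemminor}
Let $e,f$ be distinct edges of $G$, and suppose that $G'=(G\setminus e)/f$ is primitive with $d(G')=0$. Then $h^{N-5,N-5}(H_G)\neq0$.
\end{lemma}

\begin{proof}
We use the face maps of \cite{Br2}. Further toric blow-ups of $P$ change neither $H_G$ nor the class of $\sigma$. So we may take for $P$ the permutohedral variety, in which all coordinate subspaces are blown up; this defines the motive of any connected graph. If an edge $e$ is neither a loop nor a bridge, the components $\alpha_e=\infty$ and $\alpha_e=0$ of $B$ are the permutohedral varieties of $G\setminus e$ and $G/e$, and $Y$ meets them in the hypersurfaces of these graphs. The coboundary maps give morphisms of mixed Hodge structures
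$$H_{G'}\to H_{G\setminus e}\to H_G\ ,$$
whose transposes send $\sigma$ to $\pm\sigma$. Since $\int_\sigma\omega_{G'}\neq0$, the class $[\omega_{G'}]$ has non-zero image in $H_G$. By Theorem \ref{thmmot} for $G'$, the image of $H_{G'}$ has $h^{N-5,q}\neq0$ for some $q$. As this image is a quotient of $H_{G'}$, we must have $q=N-5$.
\end{proof}

\section{Reduction by residues}\label{secres}

By a \emph{volume form} we mean a non-zero rational form of top degree on an irreducible variety, taken up to birational equivalence and up to a constant factor. Write $\eta\red\eta'$ if $\eta'$ is obtained from $\eta$ by finitely many of the following steps:
\begin{itemize}
\item pull back to a finite extension of the function field;
\item take the residue along a prime divisor of a smooth model, along which the form has a simple pole.
\end{itemize}
A generic step of denominator reduction is an example. Call a volume form \emph{holomorphic} if it is regular on a smooth projective model.

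Let $G$ be primitive with $N\geq6$, and choose a 3-valent vertex and a numbering of its edges. Put $\eta_G=d\alpha_4\cdots d\alpha_N/D_3$.

\begin{theorem}\label{thmres}
\begin{itemize}
\item[(i)] $G$ has no weight drop if and only if $D_3\neq0$ and the pair $(\AAA^{N-3},\operatorname{div}D_3)$ is log canonical.
\item[(ii)] This is the case if, for some prime $p$, the number of zeros of $\Psi_G$ in $\FF_p^N$ is not divisible by $p^3$.
\item[(iii)] If $\eta_G\red\eta'$, where $\eta'$ is holomorphic on a variety of dimension $d$, then $d(G)=d$.
\end{itemize}
\end{theorem}

The comparison \eqref{compare} in the proof is a numerical form of the main theorem of \cite{BD}. That the dimension in (iii) is independent of the choices reflects Koll\'ar's theorem on minimal log canonical centres \cite{Ko}, which we shall not need.

\begin{proof}
Put $\ell=N-3$ and $Z=\AAA^\ell\setminus\cV(D_3)$. A logarithmic $\ell$-form on $\AAA^\ell\setminus\cV(f)$ has at most simple poles on $\PP^\ell$. So it equals $Q\,d\alpha_4\cdots d\alpha_N/f$ with $\deg Q\leq\deg f-\ell$. The degrees of $f_0$ and $f_3$ are $h-2$ and $h-1$. Each is less than $\ell$, and their sum is $\ell$. By \eqref{Eaffine}, $E(\cV(f_0))\equiv E(\cV(f_3))\equiv0$ modulo $u$, and hence $E(\cV(f_0,f_3))\equiv E(Z)$. Combining \eqref{BS}, \eqref{Eaffine} and \eqref{EU}, we obtain
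\begin{equation}\label{compare}
h^{\ell,\ell-d}(H^{N-1}(U_G))=h^{\ell,\ell-d}(H^\ell(Z))\qquad\text{for all }d\ .
\end{equation}
Every logarithmic $\ell$-form on $Z$ is a multiple of $\eta_G$. This form is logarithmic if and only if its polar divisor on $\PP^\ell$ is log canonical. As $D_3$ is homogeneous, it is enough to check this on $\AAA^\ell$. This proves (i).

For (ii), \eqref{BS} and the Chevalley--Warning theorem show that
$$|Z(\FF_p)|\equiv\sum_{\alpha\in\FF_p^\ell}D_3(\alpha)^{p-1}\not\equiv0\pmod p\ .$$
Since $\deg D_3=\ell$, the sum is, up to sign, the coefficient of $(\alpha_4\cdots\alpha_N)^{p-1}$ in $D_3^{p-1}$. By Fedder's criterion the pair defined by $D_3$ modulo $p$ is $F$-pure at the origin, and hence log canonical there \cite{HW}. For every prime, the log canonical threshold at the origin modulo $p$ is at most the one in characteristic zero \cite{Zh}. So the complex pair is log canonical at the origin, and by homogeneity everywhere.

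For (iii), pull-backs and residues induce morphisms of mixed Hodge structures on the cohomology of sufficiently small open sets. Their composite is a morphism $H^\ell(Z)\to H^d(Z')(d-\ell)$, where $Z'$ is open in a smooth projective variety of dimension $d$, and it sends $[\eta_G]$ to a non-zero multiple of $[\eta']$. The class of a holomorphic volume form is non-zero and of type $(d,0)$ in the lowest weight part of $H^d(Z')$. The image of the morphism therefore has $h^{\ell,\ell-d}\neq0$, and so does $H^\ell(Z)$. Now use \eqref{compare} and Theorem \ref{thmabs}(i).
\end{proof}

We say that a reduction takes place \emph{over} a subfield $k$ of the function field if all the valuations used are trivial on $k$. Such a reduction remains valid if we take the exterior product with a volume form on a second variety, and multiply by a non-zero rational function of $k$ and of that variety.

\section{On the counterexamples}

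\subsection{Networks and transfer matrices}
A \emph{network} is a connected graph $\gamma$ with three distinct marked vertices $a,b,o$, its terminals. The other vertices are called inner. Give each edge the conductance $x_e=1/\alpha_e$, and let $\Delta$ be the determinant of the block of the Laplacian indexed by the inner vertices. The Schur complement of this block is the Laplacian of a triangle, with conductances $c=(c_{ab},c_{ao},c_{bo})$. Put
$$\delta(c)=c_{ab}c_{ao}+c_{ab}c_{bo}+c_{ao}c_{bo}\ ,\qquad\mu_\gamma=\frac{\prod_edx_e}{\Delta^2}\ ,\qquad\nu_\gamma=\frac{\mu_\gamma}{c_{ab}^2}\ .$$

Suppose that $G$ is obtained by joining a new vertex to the three terminals. The Kirchhoff polynomial of $\gamma$ is $\Delta\,\delta(c)$, and that of $\gamma$ with $a$ and $b$ identified is $\Delta\,(c_{ao}+c_{bo})$. Comparing with \eqref{star}, we find that up to the common factor $\Delta\prod_{e\in\gamma}\alpha_e$, the polynomial $f_0$ is $\delta(c)$ and $f_1,f_2,f_3$ are the three components of $c$. Depending on the numbering, we may thus take
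\begin{equation}\label{etamu}
\eta_G=\frac{\mu_\gamma}{c_{ab}\,\delta(c)}\qquad\text{or}\qquad\eta_G=\frac{\mu_\gamma}{c_{ao}\,\delta(c)}\ .
\end{equation}

From now on $A,B,C,D$ denote the entries of the classical transfer matrix
\begin{equation}\label{transfer}
g_\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}1&0\\c_{ao}&1\end{pmatrix}\begin{pmatrix}1&1/c_{ab}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c_{bo}&1\end{pmatrix}\in SL_2\ .
\end{equation}
Thus $(A-1,B,C,D-1)=(c_{bo},1,\delta(c),c_{ao})/c_{ab}$. The invariant form on $SL_2$ is $dg=dA\,dD\,dB/B=\pm d^3c/c_{ab}^3$.

The \emph{cascade} $\gamma\gamma'$ is formed by identifying $o$ with $o'$ and $b$ with $a'$. Its terminals are $a,b',o$. Let $y=c_{ab}+c_{bo}+c'_{ab}+c'_{ao}$. Eliminating the new inner vertex shows that the cascade has determinant $\Delta\Delta'y$ and conductance $c_{ab}c'_{ab}/y$ between its two ends, and that
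$$g_{\gamma\gamma'}=g_\gamma\, g_{\gamma'}\ ,\qquad\nu_{\gamma\gamma'}=\nu_\gamma\wedge\nu_{\gamma'}\ .$$

Let $S$ be the network consisting of an edge $ab$ and one inner vertex, its centre, joined to $a$, $b$ and $o$. Let $R$ be the cascade $SS$ with the labels of the terminals $a$ and $o$ exchanged. It has eight edges and three inner vertices. The choice of $R$ was suggested by the leading singularity of the `easy' three-loop integral of \cite{Dr}.

\begin{lemma}\label{lemblocks}
Over the field $\CC(c)=\CC(g)$ we have
$$\nu_S\red\frac{dg}{\tr g-2}\ ,\qquad\nu_R\red\kappa(g):=\frac{dg}{\sqrt{D(D+4A-4)}}\ .$$
\end{lemma}

\begin{proof}
For a star with conductances $x_1,x_2,x_3$, the map $c_{ij}=x_ix_j/(x_1+x_2+x_3)$ is birational, with Jacobian $\pm\delta(c)/(x_1+x_2+x_3)^2$. So the star has $\mu=d^3c/\delta(c)$. Adding the edge $ab$ with conductance $x$ and taking the residue in $x$ gives
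$$\mu_S=\frac{d^3c\,dx}{\delta(c)-x(c_{ao}+c_{bo})}\red\frac{d^3c}{c_{ao}+c_{bo}}\ .$$
This is the first formula. For $SS$, with $g=g_1g_2$, it implies
$$\nu_{SS}\red\frac{dg\,dg_1}{(\tr g_1-2)(\tr(g_1^{-1}g)-2)}\ .$$
Adjoin the eigenvalues $\lambda^{\pm1}$ of $g$, and conjugate $g_1$ by a matrix which diagonalises $g$. The form becomes
$$\frac{dg\,dA_1\,dD_1\,dB_1}{(A_1+D_1-2)(\lambda^{-1}A_1+\lambda D_1-2)\,B_1}\red\frac{dg}{\lambda-\lambda^{-1}}=\frac{dg}{\sqrt{(\tr g)^2-4}}\ ,$$
by taking residues along the three factors of the denominator. Equivalently,
$$\mu_{SS}\red\frac{d^3c}{\sqrt{(c_{ao}+c_{bo})(c_{ao}+c_{bo}+4c_{ab})}}\ .$$
The form $\mu$ does not depend on the labels of the terminals. Exchanging $a$ and $o$ interchanges $c_{ab}$ and $c_{bo}$, and gives the second formula.
\end{proof}

\subsection{The graphs}
The \emph{closure} of a network is the graph obtained by identifying $a$ with $b$. Define $\Gamma_m$ to be the closure of $SSR^m$. It is simple, with $8m+8$ edges and $4m+5$ vertices, and so it is log-divergent.

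Let $\Gamma_m'$ be the minor obtained by deleting the edge $ab$ of the first copy of $S$, and contracting the edge from $o$ to the centre of the second. It is the closure of $S'S''R^m$, where $S'$ is a star on $a,b,o$ together with an edge $bo$, and $S''$ consists of the edges $ab$ and $bo$. It too is simple and log-divergent.

\begin{lemma}
The graphs $\Gamma_m$ and $\Gamma'_m$ are primitive.
\end{lemma}

\begin{proof}
Let $\gamma$ be a minimal non-empty subgraph with $N_\gamma\leq2h_\gamma$, and let $V_\gamma$ be its number of vertices. By minimality it is connected, so $N_\gamma\geq2V_\gamma-2$, and all its vertices have degree at least three. We must show that $\gamma$ is the whole graph.

For each of the $m+2$ factors of the cascade, let $i$ be the number of its edges which lie in $\gamma$. Let $j$ be the number of vertices of $\gamma$ among its inner vertices and its terminal $b$. If $i>0$, the condition on degrees leaves the following possibilities for $(i,j)$:
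$$S,\,S':\ (1,1),\,(3,2),\,(4,2)\ ;\qquad S'':\ (1,1),\,(2,1)\ ;\qquad R:\ (5,3),\,(7,4),\,(8,4)\ .$$
Each of these involves the vertex $o$, except when the only edge is $ab$. Hence $o\in\gamma$, and $\sum(i-2j)=N_\gamma-2V_\gamma+2\geq0$. But $i\leq2j$ for every factor, with equality only if $i=j=0$ or the whole factor lies in $\gamma$. So one of these alternatives holds for each factor. If a factor lies in $\gamma$, then the preceding one has $j>0$, and lies in $\gamma$ too. Going round the cycle, we conclude.
\end{proof}

\subsection{The Hodge type of the Feynman form}
Let $g_1,\ldots,g_m$ be the transfer matrices of the copies of $R$, and let $g'=g_1\cdots g_m$ have entries $A',B',C',D'$. Given a column vector $w_m$, define $w_i=(p_i,q_i)^T$ by $w_{i-1}=g_iw_i$. Then
$$g_i=\begin{pmatrix}p_{i-1}&0\\q_{i-1}&1/p_{i-1}\end{pmatrix}\begin{pmatrix}1&s_i\\0&1\end{pmatrix}\begin{pmatrix}1/p_i&0\\-q_i&p_i\end{pmatrix}$$
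for a unique $s_i$. For fixed $w_i$, the functions $p_{i-1},q_{i-1},s_i$ are birational coordinates on $SL_2$, and $dg_i=\pm dp_{i-1}\,dq_{i-1}\,ds_i$. The entries $A_i$ and $D_i$ have degree at most one in $s_i$, with coefficients $-p_{i-1}q_i$ and $q_{i-1}p_i$. So $\kappa(g_i)$ has simple poles above $s_i=\infty$, and
\begin{equation}\label{kappared}
\kappa(g_i)\red\frac{dp_{i-1}\,dq_{i-1}}{q_{i-1}\,p_i\,\sqrt{1-z_i}}\ ,\qquad z_i=\frac{4\,p_{i-1}\,q_i}{q_{i-1}\,p_i}\ .
\end{equation}

\begin{proposition}\label{propGamma}
$d(\Gamma_m)=m-1$.
\end{proposition}

\begin{proof}
Take as 3-valent vertex the centre of the first copy of $S$. Removing it leaves the network $\gamma=SR^m$ with an extra edge, of conductance $x$, between its ends. By the second formula of \eqref{etamu},
$$\eta_{\Gamma_m}=\frac{\mu_\gamma\,dx}{c_{ao}\big(\delta(c)+x(c_{ao}+c_{bo})\big)}\red\frac{\mu_\gamma}{c_{ao}(c_{ao}+c_{bo})}=\frac{\nu_\gamma}{(D-1)(A+D-2)}\ .$$
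Here $g=g_\gamma$, and the transfer matrix of the factor $S$ is $gg'^{-1}$. Apply Lemma \ref{lemblocks} to every factor. Then take residues along $D=1$, $A=1$ and $B=0$ in turn, which sets $g=1$:
\begin{equation}\label{traceform}
\eta_{\Gamma_m}\red\frac{dA\,dD\,dB}{(D-1)(A+D-2)B}\cdot\frac{\prod_i\kappa(g_i)}{\tr(gg'^{-1})-2}\red\frac{\prod_i\kappa(g_i)}{\tr g'-2}\ .
\end{equation}

Pass to the double cover on which $g'$ has an eigenvector $w_m=(1,q_m)^T$. The eigenvalue is $p_0$. In the space of all $(q_m,g_1,\ldots,g_m)$, this cover is the hypersurface $\phi=0$, where
$$\phi=q_0-p_0q_m=C'+D'q_m-(A'+B'q_m)q_m\ .$$
On it, the derivative of $\phi$ in $q_m$ for fixed $g_i$ is $\tr g'-2p_0=p_0^{-1}-p_0$, and $\tr g'-2=(1-p_0)^2/p_0$. Computing the residue of $dq_m\prod dg_i/\phi$ in the two systems of coordinates gives
$$\frac{\prod_idg_i}{\tr g'-2}=\pm\frac{1+p_0}{1-p_0}\,dp_0\,dq_m\prod_{i=1}^{m-1}dp_i\,dq_i\prod_{i=1}^mds_i\ .$$
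Take the residue of \eqref{traceform} along $p_0=1$, where $w_0=w_m$. None of the radicands in the $\kappa(g_i)$ vanishes identically on this divisor. Then apply \eqref{kappared}. The result is
$$\frac{\prod_{i=1}^{m-1}d\log p_i\ \prod_{i=1}^md\log q_i}{\prod_{i=1}^m\sqrt{1-z_i}}\ ,\qquad\text{with }z_1\cdots z_m=4^m\ .$$
Use $p_1,\ldots,p_{m-1},q_m,z_1,\ldots,z_{m-1}$ as coordinates, and take residues at zero in the first $m$ of them. We arrive at
$$\eta_{\Gamma_m}\red\eta'=\frac{d\log z_1\cdots d\log z_{m-1}}{\sqrt{(1-z_1)\cdots(1-z_m)}}\ ,$$
a form on a finite cover of the hypersurface $z_1\cdots z_m=4^m$.

Let $\psi(z)=|z|^{1/2}/|1-z|$. It is integrable for the Haar measure on $\CC^*$, and bounded on $|z|\geq4$. Up to a constant, $|\eta'|^2$ is $\prod_i\psi(z_i)$ times the Haar measure in any $m-1$ of the variables $z_i$. At every point some $|z_i|$ is at least $4$. On that region we bound $\psi(z_i)$ and integrate over the other variables. Hence $\eta'$ is square integrable, so it has no poles on a smooth projective model. Theorem \ref{thmres}(iii) applies.
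\end{proof}

\begin{proposition}\label{propminor}
$d(\Gamma'_m)=0$.
\end{proposition}

\begin{proof}
Removing the centre of $S'$ leaves the cascade of a triangle with $R^m$. Let $x,r,x'$ be the off-diagonal entries of the three factors in \eqref{transfer} for the triangle, so that its form $\nu$ is $\pm dx\,dr\,dx'$. The first formula of \eqref{etamu} reads $\eta_G=\nu_\gamma/C$. By Lemma \ref{lemblocks}, followed by residues in $x$, $r$ and $x'$,
$$\eta_{\Gamma'_m}\red\frac{dx\,dr\,dx'\,\prod_i\kappa(g_i)}{C'+x'A'+x\big(A'+r(C'+x'A')\big)}\red\frac{\prod_i\kappa(g_i)}{A'}\ .$$
Now take $w_m=(1,0)^T$, so that $A'=p_0$ and $z_m=0$. By \eqref{kappared} the last form reduces to
$$\frac{\prod_{i=0}^{m-1}d\log p_i\,d\log q_i}{\prod_{i=1}^{m-1}\sqrt{1-z_i}}=\pm\,d\log q_0\prod_{i=0}^{m-1}d\log p_i\prod_{i=1}^{m-1}\frac{d\log z_i}{\sqrt{1-z_i}}\ .$$
Taking the residue at zero in every variable leaves a non-zero constant. Apply Theorem \ref{thmres}(iii) with $d=0$.
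\end{proof}

\begin{proof}[Proof of Theorem \ref{thmex}]
By Proposition \ref{propminor} and Lemma \ref{lemminor}, $h^{N-5,N-5}(H_{\Gamma_m})\neq0$. So the maximal weight is at least $2N-10$. By Proposition \ref{propGamma} and Theorem \ref{thmmot}, the class $[\omega_{\Gamma_m}]$ has weight $2N-5-m$.
\end{proof}

\subsection{An exact Feynman form}
The symmetry used below is a parametric version of the diamond rule for integration by parts \cite{RUV}.

\begin{proof}[Proof of Theorem \ref{thmexact}]
Let the vertices $a,b,o$ each be joined to $1,2,3$, and let the extra edge be $ab$. The graph is simple, with ten edges and six vertices, all of degree three or four. Any five vertices span at most seven edges, and there is no $K_4$. So $G$ is primitive.

For a flow in $H_1(G;\CC)$, let $k_i$ be its value on $o\to i$ and $l_i$ its value on $a\to i$. Then $k_1+k_2+k_3=0$, the value on $i\to b$ is $k_i+l_i$, and the value on $b\to a$ is $l_1+l_2+l_3$. Call the variables of these four kinds of edges $\alpha_i,\alpha_i',\beta_i$ and $\alpha_0$. Then $\Psi_G$ is the determinant of the quadratic form
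$$\sum_{i=1}^3\Big((\alpha_i+\beta_i)k_i^2+2\beta_i\,k_il_i+(\alpha'_i+\beta_i)l_i^2\Big)+\alpha_0(l_1+l_2+l_3)^2$$
in $k_1,k_2,l_1,l_2,l_3$.

Let $t\in\CC^*$ act linearly on the ten edge variables by multiplying $\alpha_i+\beta_i$ by $t^2$ and $\beta_i$ by $t$, and fixing $\alpha_i'+\beta_i$ and $\alpha_0$. This map has determinant $t^9$. On the quadratic form it amounts to the substitution $k_i\mapsto tk_i$, so it multiplies $\Psi_G$ by $t^4$. Hence $\CC^*$ acts on $U_G$, and $t^*\omega_G=t\,\omega_G$. A connected group acts trivially on cohomology, so $[\omega_G]=0$ in $H^9(U_G)$.
\end{proof}

\end{document}
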